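# Excited-State Criticality Sets the Finite-Temperature Dynamical Transition Without Spin Conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Lipkin-Meshkov-Glick model, a quench from an ordered thermal state reverses the magnetization only if it crosses the excited-state quantum phase transition (ESQPT) of the populated spin sector. This criterion relies on conservation of the total spin, and its validity in nonintegrable systems has been open. We prove that the entropy can replace the total spin. The result covers Ising models with power-law or expander couplings that obey an explicit spectral condition, together with arbitrary weak few-body perturbations. Below the ESQPT field $h_c$, the sign of the magnetization of $N$ spins is conserved for a time $\exp[cN(h_c-h_f)]$, where $h_f$ is the final field. Above it, the sign reverses in a time independent of $N$. We also prove that almost all eigenstates below the thermal critical energy conserve this sign to exponential accuracy.

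***Introduction.—*** A quench can probe criticality in two ways. An order parameter may survive or be lost, which defines a dynamical phase transition of the first type (DPT-I) [1]. Alternatively, the return rate may be singular in time (DPT-II) [2]. In the Lipkin-Meshkov-Glick (LMG) model, evidence that the two are linked extends to finite temperature [3].

An ESQPT is instead a singularity in the spectrum [4]. Below it, the sign $\mathcal C$ of the magnetization and a companion operator $\mathcal K$ become constants of motion [5].

Corps, Relaño and Halimeh [6] connected these notions for thermal initial states. Using spin-sector arguments and LMG numerics, they identified a phase DPa in which $\mathcal C$ and $\mathcal K$ are constant, and a phase DPb in which they oscillate around zero. The boundary is the ESQPT of the most populated sector of $\mathbf J^2$. They expected the same classification in noncollective models and left the nonintegrable case open. The difficulty is that no such sector exists once $\mathbf J^2$ is not conserved.

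Existing results do not locate this boundary at long times. Mean-field dynamics is exact for strongly long-range interactions at fixed times [7], but it does not control finite systems over exponential times. Energy barriers give broken ergodicity in classical magnets [8] and long-lived order in quantum systems [9,10]. However, they require an energy below that of every unmagnetized state, which fails at finite temperature well before the ESQPT is reached. Bottleneck theorems bound the mixing of channels through their steady states [11], and a unitary version for typical states has been applied to quantum codes [12].

In this Letter we show that the ESQPT energy is the lowest energy compatible with zero magnetization *at the entropy of the initial state*. Every unitary evolution conserves entropy, so this barrier survives without $\mathbf J^2$. The strategy is a quantum relative of the energy-Casimir method [13], and it shares with Ref. [12] the idea that unitarity keeps a large ensemble out of a small subspace. The new results are a barrier theorem for quenched states and the proof that it reaches the exact transition point.

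***Model.—*** With Pauli operators $X_k,Y_k,Z_k$, let

$$
H(h)=-\frac{\lambda}{4}\sum_{k,l}W_{kl}X_kX_l+\frac h2\sum_k Z_k . \tag{1}
$$

The matrix $W$ is symmetric, with nonnegative entries, zero diagonal and unit row sums. Its second largest eigenvalue is $\kappa_W$. Uniform $W$ gives the LMG model.

We quench from $H_i=H(h_i)+V_i$ to $H_f=H(h_f)+V_f$. Call an operator *$\ell$-body of strength $g$* if it is a sum of Hermitian terms acting on between $1$ and $\ell$ spins, and the norms of the terms touching any one spin sum to at most $g$. Its norm is then at most $gN$. The perturbations $V_{i,f}$ are arbitrary $\ell$-body operators of strength $v\le\lambda$, with $\ell\ge2$ fixed. Our small parameter is

$$
\zeta=(\operatorname{tr}W^2/N)^{1/3}+v .
$$

It can be small even when (1) is far from the LMG Hamiltonian. Two examples are:

(i) Normalized power laws $W_{kl}\propto|k-l|^{-\alpha}$ on a $d$-dimensional torus, with $\alpha<d$. Here $\operatorname{tr}W^2/N\to0$ and $\kappa_W$ stays below $1$. On a ring, $\kappa_W\to(1-\alpha)\int_0^1u^{-\alpha}\cos(\pi u)\,du$, which is less than $1/2$ for $\alpha\le0.62$ (Sec. E of the Supplemental Material).

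(ii) Graphs of fixed degree $D$, with $W$ the adjacency matrix divided by $D$. Here $\operatorname{tr}W^2/N=1/D$. For random regular graphs, $\kappa_W\le2\sqrt{D-1}/D+o(1)$ with high probability [14].

Define $\hat x=N^{-1}\sum_kX_k$, $\mathcal C=\operatorname{sign}\hat x$, $\Pi=\prod_kZ_k$ and $\mathcal K=(i/2)[\mathcal C,\Pi]=-i\Pi\mathcal C$. Energies per spin are $\varepsilon=2E/N$, as in Ref. [6]. We write $S(\omega)$ for the von Neumann entropy, $S(\omega\|\rho)$ for the relative entropy, and $s(r)$ for the entropy of one spin with polarization $r$.

Fix $\beta>2/\lambda$, let $m>0$ solve $m=\tanh(\beta\lambda m/2)$, and take $0\le h_i<\lambda m$. The Gibbs state $\rho_\beta\propto e^{-\beta H_i}$ is then ordered, with mean-field Bloch vectors

$$
(\pm m_x,\,0,\,-h_i/\lambda),\qquad m_x=\sqrt{m^2-h_i^2/\lambda^2}.
$$

After the quench, its mean-field energy is $\varepsilon_0=-\lambda m_x^2/2-h_fh_i/\lambda$. In the LMG model it occupies the sector $j=Nm/2$, whose ESQPT lies at $\varepsilon=-h_fm$. The two energies meet at the known critical field [3,6]

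$$
h_c=(\lambda m+h_i)/2 . \tag{2}
$$

The following inequality, proved in Sec. A, recovers the ESQPT without spin sectors.

**Lemma 1.** *For every state $\omega$, every real $h$, every perturbation $V$ of strength $v$, and every $\kappa\in(0,1]$ with $\kappa\ge\kappa_W$,*

$$
\frac{2\langle H(h)+V\rangle_\omega}{N}+\frac{(1-\kappa)\lambda}{2}\langle\hat x^2\rangle_\omega-\frac{2\kappa}{\beta}\Big[\frac{S(\omega)}{N}-s(m)\Big]\ \ge\ -\frac{\kappa\lambda m^2}{2}-\frac{h^2}{2\kappa\lambda}-O(\zeta). \tag{3}
$$

When $\kappa=h/(\lambda m)$ is admissible, the right side is $-hm-O(\zeta)$. A state with $\langle\hat x^2\rangle\to0$ and entropy at least $Ns(m)$ therefore has $\varepsilon\ge-hm-O(\zeta)-o(1)$. The product state with Bloch vector $(0,0,-m)$ attains this value.

***Equivalence of ESQPTs and DPTs without spin conservation.—*** Put $\kappa_c=h_c/(\lambda m)\ge1/2$. Fix $\kappa\in[\kappa_c,1)$, assume $\kappa_W\le\kappa$, and define

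$$
h_*=\kappa h_i+\lambda m_x\sqrt{\kappa(1-\kappa)} . \tag{4}
$$

Then $h_*>h_i$, because $\kappa>(h_i/\lambda m)^2$. The arithmetic-geometric mean inequality gives $h_*\le h_c$, **with equality at $\kappa=\kappa_c$**.

We use the norm $\|B\|_\rho=\|B\rho^{1/2}\|_2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Operators evolve with $H_f$, and $\mathbb 1(\cdot)$ denotes a spectral projector. Let $(x,y,z)(t)$ solve

$$
\dot x=-h_fy,\qquad \dot y=h_fx+\lambda xz,\qquad \dot z=-\lambda xy \tag{5}
$$

starting from $(m_x,0,-h_i/\lambda)$. Our main result is the following.

**Theorem 1.**

**(a) DPa.** *There is $c>0$, depending only on $\beta,\lambda,h_i,\kappa,\ell$, with the following property. Let $h_i\le h_f<h_*$ and $\delta=h_*-h_f$. If $\zeta\le c\delta^2$ and $N\ge N_0(\delta)$, then*

$$
\|\mathcal C(t)-\mathcal C\|_{\rho_\beta}\le e^{-cN\delta^2}\qquad\text{for }|t|\le e^{cN\delta}, \tag{6}
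$$

$$
\big\|\mathbb 1\big(|\hat x(t)|\le c\sqrt\delta\big)\big\|_{\rho_\beta}\le e^{-cN\delta^2}\qquad\text{for all }t. \tag{7}
$$

*In any other initial state $\rho$, the squares of both norms are at most $2[S(\rho\|\rho_\beta)+\ln2]/(cN\delta^2)$ over the same times.*

**(b) DPb.** *Fix $h_f\ge0$, and let $\zeta$, $1/N$ and $S(\rho\|\rho_\beta)/N$ tend to zero. Then*

$$
\|\hat x(t)-x(t)\,\mathcal C\|_\rho\to0,\qquad \|\mathcal C(t)-\operatorname{sign}[x(t)]\,\mathcal C\|_\rho\to0, \tag{8}
$$

*uniformly on compact time intervals, excluding for the second limit those containing a zero of $x$. For $h_f>h_c$, $x(t)$ is periodic with zero mean. It first changes sign at a finite time $t_1$, and $t_1=(\lambda m_x)^{-1}\ln[1/(h_f-h_c)]+O(1)$ as $h_f\downarrow h_c$.*

If $V_f$ commutes with $\Pi$, then $\mathcal K(t)=-i\Pi\,\mathcal C(t)$, so the statements about $\mathcal C$ also hold for $\mathcal K$. The theorem includes the symmetry-broken states $\rho\propto e^{-\beta H_i-\mu_c\mathcal C-\mu_k\mathcal K-\mu_\pi\Pi}$ of Ref. [6], for which $S(\rho\|\rho_\beta)\le2(|\mu_c|+|\mu_k|+|\mu_\pi|)$.

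Let $t_{\rm rev}$ be the first positive time at which $\|\mathcal C(t)-\mathcal C\|_\rho\ge1$. If $\kappa_W\le\kappa_c$, then in the limit of part (b)

$$
\boxed{\ \liminf\frac{\ln t_{\rm rev}}{N}\ge c\,(h_c-h_f)\quad(h_i\le h_f<h_c),\qquad t_{\rm rev}\to t_1\quad(h_f>h_c).\ } \tag{9}
$$

**The ESQPT is thus the exact threshold for reversal.** This covers rings with $\alpha\le0.62$ at every ordered temperature and initial field. For every $\alpha<d$, it covers initial fields sufficiently close to $\lambda m$.

The theorem also applies when $\zeta$ is small but fixed, as for short-range perturbations or expanders of large fixed degree. Part (a) then holds up to $h_*-O(\sqrt\zeta)$. Part (b) gives reversal at any given $h_f>h_c$ once $\zeta$ is small enough and $N$ is large.

For illustration, take the parameters of Ref. [6]: $\lambda=0.5$, $\beta=5$ and $h_i=0$, so that $m\approx0.710$. An energy barrier exists only for $h_f<\lambda m^2/2\approx0.126$. The energy stays below its thermal critical value for $h_f<\lambda m/\sqrt2\approx0.251$. Equation (9) places the transition between these, at $\lambda m/2\approx0.178$.

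Part (a) follows from a criterion that assumes no symmetry or mean-field structure.

**Theorem 2.** *Let $H$ be $\ell$-body of strength $g$. For $T\ge0$ and $a>0$, define*

$$
F=\min_\omega\big[\langle H+aN\hat x^2\rangle_\omega-TS(\omega)\big].
$$

*Suppose that real numbers $E,S_0$ satisfy $F-(E-TS_0)\ge N\Delta$, with $0<\Delta\le\min(a,g)$. Put*

$$
b=5\ell^3g+2T+a,\qquad \xi=\sqrt{\Delta/(2b)},\qquad \Gamma=\sqrt{2a/\Delta}\;e^{-N\xi^2/2}.
$$

*For a state $\rho$, let $p=\operatorname{Tr}\rho\,\mathbb 1(H\ge E)$ and $q=\operatorname{Tr}\rho\,\mathbb 1(\rho>e^{-S_0})$. If $N\ge4\ell/\xi$, then under evolution with $H$, for all $t$,*

$$
\|\mathbb 1(|\hat x(t)|\le\xi/2)\|_\rho\le\sqrt p+\sqrt q+\Gamma, \tag{10}
$$

$$
\|\mathcal C(t)-\mathcal C\|_\rho\le2\sqrt p+2\sqrt q+2gN|t|\,\Gamma. \tag{11}
$$

*Proof.* Call an operator $\Psi$ admissible if its range lies in the subspace $H<E$, $\|\Psi\|_2\le1$, and $\|\Psi\|^2\le e^{-S_0}$. The operator

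$$
\Psi_0=\mathbb 1(H<E)\,\mathbb 1(\rho\le e^{-S_0})\,\rho^{1/2}
$$

is admissible, and $\|\rho^{1/2}-\Psi_0\|_2\le\sqrt p+\sqrt q$. The operators $e^{-iHt}\Psi_0$ are admissible too.

We use an exponential weight in the manner of Agmon [15],

$$
w=\exp[N\xi(\xi-|\hat x|)_+],
$$

and show that every admissible $\Psi$ obeys $\|w\Psi\|_2^2\le2a/\Delta$.

For $\tau\ge0$, the operator $\Psi_\tau=e^{\tau(H-E)}\Psi$ is admissible and tends to zero as $\tau\to\infty$. Hence $\|w\Psi_\tau\|_2^2$ attains a maximum $Q$. We may assume $Q\ge1$. At a maximizing $\tau$, define the state $\omega=w\Psi_\tau\Psi_\tau^\dagger w/Q$. We bound its energy, entropy and magnetization.

*Energy.* The right derivative in $\tau$ is nonpositive at the maximum. This gives

$$
\tfrac12\langle wHw^{-1}+w^{-1}Hw\rangle_\omega\le E .
$$

Write $H=\sum_{|n|\le\ell}H_n$, where $H_n$ shifts $N\hat x$ by $2n$. Each $H_n$ is a Fourier component of $H$ under rotations about the $x$ axis, so $\|H_n\|\le gN$. Such a shift changes $\ln w$ by at most $2\ell\xi\le1$. Therefore

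$$
\big\|\tfrac12(wHw^{-1}+w^{-1}Hw)-H\big\|\le2\ell gN[\cosh(2\ell\xi)-1]\le5\ell^3g\xi^2N,
$$

and $\langle H\rangle_\omega\le E+5\ell^3g\xi^2N$.

*Entropy.* Since $\|\omega\|\le e^{2N\xi^2-S_0}$, we have $S(\omega)\ge S_0-2N\xi^2$.

*Magnetization.* Since $w=1$ on $|\hat x|>\xi$, we have $\langle\hat x^2\rangle_\omega\le\xi^2+1/Q$.

Inserting $\omega$ into the definition of $F$ gives $\Delta\le b\xi^2+a/Q=\Delta/2+a/Q$. Thus $Q\le2a/\Delta$, as claimed.

Because $w\ge e^{N\xi^2/2}$ on $|\hat x|\le\xi/2$, it follows that

$$
\|\mathbb 1(|\hat x|\le\xi/2)\,e^{-iHt}\Psi_0\|_2\le\Gamma
$$

for all $t$. This proves (10). The commutator $[H,\mathcal C]$ has norm at most $2gN$ and vanishes on $|\hat x|>2\ell/N$. Integrating $\dot{\mathcal C}=i[H,\mathcal C]$ gives $\|(\mathcal C(t)-\mathcal C)\Psi_0\|_2\le2gN|t|\Gamma$, which proves (11). ∎

To apply this to a quench, we need the following estimate from Sec. B.

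**Lemma 2.** *There is $c_1>0$ such that the following holds for $0\le h_f\le\lambda$, $0<\nu\le c_1$ and $\zeta\le c_1\nu^2$. With $\rho=\rho_\beta$, $H=H_f$, $E=N(\varepsilon_0/2+\nu)$ and $S_0=N[s(m)-\nu]$, one has $p,q\le e^{-c_1N\nu^2}$.*

*Proof of Theorem 1(a).* Take $g=2\lambda$, $T=\kappa/\beta$ and $a=(1-\kappa)\lambda/4$, with $E$ and $S_0$ as in Lemma 2. Lemma 1 gives

$$
\frac{F-E+TS_0}{N}\ge\Delta_0-(1+T)\nu-O(\zeta),
$$

where

$$
\Delta_0=-\frac{\kappa\lambda m^2}{4}-\frac{h_f^2}{4\kappa\lambda}-\frac{\varepsilon_0}{2}=\frac{(h_*-h_f)(h_*+h_f-2\kappa h_i)}{4\kappa\lambda}\ge\frac{m_x}{4}\sqrt{\frac{1-\kappa}{\kappa}}\;\delta .
$$

Choose $\nu$ and $\Delta$ as sufficiently small fixed multiples of $\delta$. For $\zeta\le c\delta^2$, Lemma 2 and Theorem 2 both apply, with $\xi^2\propto\delta$. Equations (10) and (11) then give (7) and (6), after decreasing $c$ and taking $N$ large.

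For other initial states, use the entropy inequality

$$
\langle A\rangle_\rho\le S(\rho\|\sigma)+\ln\operatorname{Tr}\sigma e^A , \tag{12}
$$

which follows from the Gibbs principle and the Golden-Thompson inequality. If $0\le B\le1$ and $\langle B\rangle_{\rho_\beta}\le e^{-L}$, then $e^{LB}\le1+e^LB$, and so $\langle B\rangle_\rho\le[S(\rho\|\rho_\beta)+\ln2]/L$. Apply this with $L=2cN\delta^2$ to $(\mathcal C(t)-\mathcal C)^2/4$ and to the projector in (7). ∎

Part (b) is a form of the known mean-field limit [7]. Section C proves it for our correlated initial states and perturbations.

The barrier also controls individual eigenstates. The survival of a broken-symmetry edge beyond the collective limit was discussed in Ref. [16] and studied numerically in Ref. [17]. Section D proves the following, which holds in particular for every $\alpha<d$.

**Corollary.** *Let $0<h<\lambda$ and $-\lambda/2-h^2/(2\lambda)<\varepsilon<-h^2/\lambda$. Let $N\to\infty$ and $\zeta\to0$, with $\kappa_W$ bounded away from $1$. For some $c'>0$, all but a fraction $e^{-c'N}$ of the eigenstates $|n\rangle$ of $H=H(h)+V$ with $E_n<N\varepsilon/2$ satisfy*

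$$
\|(H-E_n)\,\mathcal C|n\rangle\|\le e^{-c'N},\qquad \|\mathcal C|n\rangle\|\ge1-e^{-c'N}.
$$

When parity is conserved, each such eigenstate of definite parity has an approximate partner of opposite parity. The upper limit $-h^2/\lambda$ is the thermal critical energy $\varepsilon_{c2}$ of Ref. [6].

***Discussion and outlook.—*** We have proved that the link between the ESQPT and the reversal of the order parameter holds at finite temperature without total-spin conservation. In the ordered phase, the charges $\mathcal C$ and $\mathcal K$ last for exponential times, and long-range order persists at all times.

Three limits of the result should be stated. First, DPb is established at fixed times as $N\to\infty$, the usual order of limits for DPT-I. At later times the magnetization may be trapped again, as reported for short-range perturbations in Ref. [18].

Second, for $\kappa_W>\kappa_c$ we do not determine the dynamics between $h_*$ and $h_c$. Energy and entropy alone cannot close this gap. On a ring, take the product state with $x_k=\theta\cos(2\pi k/N)$, $y_k=0$ and $z_k=-\sqrt{m^2-x_k^2}$. It has zero magnetization, entropy $Ns(m)$ and, for $V=0$, energy

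$$
\varepsilon=-hm-\tfrac14\theta^2(\kappa_W\lambda-h/m)+O(\theta^4).
$$

At $h=h_c$ this lies below the ESQPT for small $\theta$ whenever $\kappa_W>\kappa_c$.

Third, we make no claim about DPT-II, or about purely short-range Euclidean lattices, where the barrier is not extensive. Extending the entropic argument to either would be a natural next step.

## Supplemental Material

### A. Proof of Lemma 1

We use correlation rounding, following Refs. [19,20]. Given $\omega$, measure $X$ at independent uniformly random sites. Let $\mathrm{Cov}$ be the conditional covariance matrix of the $X_k$ after $n$ measurements.

Measuring site $k$ lowers the expected variance of $X_l$ by $\mathrm{Cov}_{kl}^2/\mathrm{Cov}_{kk}\ge\mathrm{Cov}_{kl}^2$. If $\mathrm{Cov}_{kk}=0$, both the decrease and $\mathrm{Cov}_{kl}$ vanish. One step therefore lowers $\mathbb E\operatorname{tr}\mathrm{Cov}$ by at least $\mathbb E\|\mathrm{Cov}\|_2^2/N$. Initially $\operatorname{tr}\mathrm{Cov}\le N$. Hence, for any integer $L\ge1$, some fixed set of fewer than $L$ sites has outcome average $\mathbb E\|\mathrm{Cov}\|_2^2\le N^2/L$. Choose $L=\lceil\zeta N\rceil$.

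From now on, $\mathbb E$ averages over the outcomes on this set. Let $\mathbf r_k=(x_k,y_k,z_k)$ be the conditional Bloch vectors. Write $\mathsf x=(x_k)_k$, $\mathsf X=(X_k)_k$ and $\bar x=N^{-1}\sum_kx_k$. Then

$$
\begin{aligned}
&|\langle\mathsf X\cdot W\mathsf X\rangle_\omega-\mathbb E\,\mathsf x\cdot W\mathsf x|\le\zeta N, &&\Big|\sum_k(\langle Z_k\rangle_\omega-\mathbb Ez_k)\Big|\le\zeta N,\\
&S(\omega)\le\mathbb E\sum_ks(|\mathbf r_k|)+\zeta N\ln2, &&\mathbb E\bar x^2\le\langle\hat x^2\rangle_\omega .
\end{aligned}\tag{S1}
$$

The first bound is Cauchy-Schwarz with $\operatorname{tr}W^2\le\zeta^3N$. The second holds because only the measured sites change $\langle Z_k\rangle$. For the third, dephasing does not lower entropy, the outcomes carry entropy at most $\zeta N\ln2$, and entropy is subadditive. The fourth holds because the measurement commutes with $\hat x$.

For a vector $\mathbf r$ in the unit ball, define

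$$
\begin{aligned}
f_h(\mathbf r)&=-\frac{\lambda x^2}{4}+\frac{hz}{2}-\frac{s(|\mathbf r|)}{\beta}\\
&=\Big[-\frac{\lambda|\mathbf r|^2}{4}-\frac{s(|\mathbf r|)}{\beta}\Big]+\frac{\lambda y^2}{4}+\frac\lambda4\Big(z+\frac h\lambda\Big)^2-\frac{h^2}{4\lambda}.
\end{aligned}
$$

Since $s'(r)=-\operatorname{artanh}r$, the bracket is minimized exactly at $|\mathbf r|=m$. Therefore

$$
f_h\ge f^*(\beta,h):=-\frac{\lambda m^2}{4}-\frac{s(m)}{\beta}-\frac{h^2}{4\lambda}. \tag{S2}
$$

For $|h|<\lambda m$, equality holds exactly at $(\pm\sqrt{m^2-h^2/\lambda^2},0,-h/\lambda)$.

The spectral assumption gives $\mathsf x\cdot W\mathsf x\le\kappa|\mathsf x|^2+(1-\kappa)N\bar x^2$. Together with (S1) and $\|V\|\le\zeta N$, this yields

$$
\langle H(h)+V\rangle_\omega+\frac{(1-\kappa)\lambda}{4}N\langle\hat x^2\rangle_\omega-\frac\kappa\beta S(\omega)\ge\kappa\,\mathbb E\sum_kf_{h/\kappa}(\mathbf r_k)-O(\zeta N).
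$$

Inserting (S2) proves (3). ∎

### B. Proof of Lemma 2

Take $\kappa=1$ in Lemma 1, and use a minimizing product state in the Gibbs principle for the opposite bound. For $|h|<\lambda m$, this gives

$$
\ln\operatorname{Tr}e^{-\beta[H(h)+V]}=N\psi(\beta,h)+O(\zeta N),\qquad\psi=-\beta f^* . \tag{S3}
$$

The estimate is uniform near $(\beta,h_i)$, where $\psi$ is smooth. Stationarity in $m$ gives $\beta\partial_\beta\psi-\psi=-s(m)$. Thus, for small $\theta>0$,

$$
q\le e^{\theta S_0}\operatorname{Tr}\rho_\beta^{1+\theta}\le\exp\{N[-\theta\nu+O(\theta^2+\zeta)]\}. \tag{S4}
$$

For $p$ we need the inequality

$$
\operatorname{Tr}e^{\theta H_f}e^{-\beta H_i}\le e^{O(\theta^2N)}\operatorname{Tr}e^{\theta H_f-\beta H_i}. \tag{S5}
$$

To prove it, put $G(u)=e^{u\theta H_f/2}e^{-u\beta H_i/2}$. The left side of (S5) is $\|G(1)\|_2^2$. Also $G'=A(u)G$, where

$$
2A(u)=\theta H_f-\beta e^{u\theta H_f/2}H_ie^{-u\theta H_f/2}.
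$$

Let $\operatorname{Re}A$ and $\operatorname{Im}A$ be the Hermitian parts in $A=\operatorname{Re}A+i\operatorname{Im}A$. The Trotter formula expresses $G(1)$ as a limit of ordered products of $n$ factors $e^{\operatorname{Re}A/n}e^{i\operatorname{Im}A/n}$. Hölder's inequality, with Schatten exponent $2n$ on each factor, removes the unitaries and gives

$$
\|G(1)\|_2^2\le\max_{0\le u\le1}\operatorname{Tr}e^{2\operatorname{Re}A(u)}.
$$

An $n$-fold commutator of $H_f$ with $H_i$ has norm at most $gN\,n!\,(2g\ell)^n$, because each commutator adds at most $\ell$ sites to the support of a term. Only even orders contribute to $\operatorname{Re}A$. For $\theta g\ell\le1/2$, it follows that $2\operatorname{Re}A(u)$ differs from $\theta H_f-\beta H_i$ by $O(\theta^2N)$ in norm. This proves (S5).

Up to $O(vN)$ in norm, $\theta H_f-\beta H_i$ equals $-(\beta-\theta)H(h')$, with $h'=(\beta h_i-\theta h_f)/(\beta-\theta)$. Differentiation gives

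$$
\psi(\beta-\theta,h')=\psi(\beta,h_i)+\theta\varepsilon_0/2+O(\theta^2).
$$

By (S3) and (S5), $p\le e^{-\theta E}\operatorname{Tr}\rho_\beta e^{\theta H_f}$ obeys the same final bound as $q$ in (S4). Taking $\theta$ to be a small multiple of $\nu$ proves the lemma. ∎

### C. Proof of Theorem 1(b)

*Splitting the branches.* Apply part (a) to the trivial quench $H_f=H_i$, which is allowed because $h_*>h_i$. It shows that $|\hat x|\le2\ell/N$ has vanishing probability in $\rho$.

Let $P_\pm$ and $P_0$ be the spectral projectors of $\mathcal C$, and put $w_\pm=\operatorname{Tr}P_\pm\rho$ and $\omega_\pm=P_\pm\rho P_\pm/w_\pm$. Dephasing with these projectors does not lower the entropy. It changes the energy by $o(N)$, since the off-diagonal blocks of $H_i$ vanish on $|\hat x|>2\ell/N$. The entropy of the resulting mixture exceeds the average entropy of its components by at most $\ln3$. Hence

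$$
\sum_\pm w_\pm S(\omega_\pm\|\rho_\beta)=o(N).
$$

Pass to a subsequence on which $w_\pm$ converge, and discard any branch of vanishing weight. A rotation by $\pi$ about $z$ exchanges the branches and preserves our class of Hamiltonians. It thus suffices to treat a state $\omega$ supported on $\hat x>0$ with $S(\omega\|\rho_\beta)=o(N)$.

*Comparison with a product state.* Put $\mathcal F(\omega)=\langle H(h_i)\rangle_\omega-S(\omega)/\beta$. By (S3), $\mathcal F(\omega)=Nf^*+o(N)$, where $f^*=f^*(\beta,h_i)$. Then (S1) gives

$$
\mathbb E\sum_k\Big[f_{h_i}(\mathbf r_k)-f^*+\frac{\lambda(1-\kappa)}{4}(x_k-\bar x)^2\Big]=o(N).
$$

Both contributions are nonnegative. By compactness and the equality case of (S2), $\mathbb E\sum_k(|x_k|-m_x)^2=o(N)$. Every outcome has $\bar x\ge0$, so

$$
|x_k-m_x|\le\big||x_k|-m_x\big|+2|x_k-\bar x| .
$$

Thus $\mathbb E|\mathsf x-m_x|^2=o(N)$. Using $\|W\|\le1$ and the first bound in (S1),

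$$
\langle(\mathsf X-m_x)\cdot W(\mathsf X-m_x)\rangle_\omega=o(N).
$$

Let $\pi$ be the product state with Bloch vector $(m_x,0,-h_i/\lambda)$. It is the Gibbs state of $-(\lambda m_x/2)\sum_kX_k+(h_i/2)\sum_kZ_k$. Therefore

$$
\beta^{-1}S(\omega\|\pi)=\mathcal F(\omega)-Nf^*+\frac\lambda4\langle(\mathsf X-m_x)\cdot W(\mathsf X-m_x)\rangle_\omega=o(N).
$$

*Propagation.* Put $d^x_k=X_k(t)-x(t)$, and define $d^y_k$ and $d^z_k$ likewise. For $\mu=x,y,z$, let

$$
u_\mu(t)^2=\frac1N\sum_k\|(Wd^\mu)_k\|_\omega^2 .
$$

At $t=0$ and fixed $\mu$, the $d_k^\mu$ commute. Under $\pi$ they are independent centered variables with range $2$. Gaussian linearization and Hoeffding's lemma give

$$
\operatorname{Tr}\pi\,e^{|Wd^\mu|^2/4}\le\det(1-W^2/2)^{-1/2}\le e^{\operatorname{tr}W^2/2}.
$$

By (12), $u_\mu(0)^2\le4S(\omega\|\pi)/N+2\zeta^3\to0$.

Subtracting (5) from the Heisenberg equations gives

$$
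\begin{aligned}
\dot d^x_k&=-h_fd^y_k+R^x_k,\\
\dot d^y_k&=h_fd^x_k+\lambda Z_k(t)(Wd^x)_k+\lambda x\,d^z_k+R^y_k,\\
\dot d^z_k&=-\lambda Y_k(t)(Wd^x)_k-\lambda x\,d^y_k+R^z_k,
\end{aligned}
$$

where the terms $R^\mu_k$ come from $V_f$ and have norm at most $2v$. We used $W_{kk}=0$ to order the operators. Left multiplication by a Pauli operator preserves $\|\cdot\|_\omega$, and $W$ is a contraction. Grönwall's inequality for $u=u_x+u_y+u_z$ therefore gives

$$
u(t)\le[u(0)+6v|t|]\,e^{(h_f+2\lambda)|t|}.
$$

Since $\hat x(t)-x(t)=N^{-1}\sum_k(Wd^x)_k$, we obtain $\|\hat x(t)-x(t)\|_\omega\le u(t)\to0$. Recombining the branches with $\|BP_\pm\rho^{1/2}\|_2=\sqrt{w_\pm}\|B\|_{\omega_\pm}$ proves the first limit in (8). The second follows on each branch from $|\operatorname{sign}x'-\operatorname{sign}x|\le2|x'-x|/|x|$.

*The classical orbit.* Equation (5) conserves the length $m$ and the energy $\varepsilon_0$. Hence

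$$
\dot x^2=\frac{\lambda^2}{4}(m_x^2-x^2)(x^2+\gamma),\qquad\gamma=\frac{4(h_f^2m^2-\varepsilon_0^2)}{\lambda^2m_x^2}.
$$

We have $\varepsilon_0<0$ and $\varepsilon_0+h_fm=(m-h_i/\lambda)(h_f-h_c)$. So $\gamma$ has the sign of $h_f-h_c$ and vanishes linearly at $h_c$. For $\gamma>0$, the orbit oscillates symmetrically between $\pm m_x$. Its first zero is at

$$
t_1=\frac2\lambda\int_0^{m_x}\frac{dx}{\sqrt{(m_x^2-x^2)(x^2+\gamma)}}=\frac{\ln(1/\gamma)}{\lambda m_x}+O(1)\qquad(\gamma\downarrow0).\qquad∎
$$

### D. Proof of the Corollary

Define $r_1\in(h/\lambda,1)$ by $\varepsilon=-\lambda r_1^2/2-h^2/(2\lambda)$. Choose a fixed $\kappa<1$ with $\kappa\ge\max\{\kappa_W,h/(\lambda r_1)\}$. The function $-\kappa\lambda r_1^2/2-h^2/(2\kappa\lambda)$ is strictly decreasing in $\kappa$ on $[h/(\lambda r_1),1]$ and equals $\varepsilon$ at $\kappa=1$. By continuity, some $r\in(r_1,1)$ satisfies

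$$
-\kappa\lambda r^2/2-h^2/(2\kappa\lambda)>\varepsilon .
$$

Apply Lemma 1 at the temperature for which $m=r$. It verifies the hypothesis of Theorem 2 with $E=N\varepsilon/2$, $S_0=Ns(r)$ and a fixed $\Delta>0$.

Call an eigenstate below $E$ exceptional if $\|\mathbb 1(|\hat x|\le\xi/2)|n\rangle\|>\Gamma$. Suppose there were at least $e^{S_0}$ exceptional states. Their uniform mixture would have $p=q=0$ and would contradict (10). So there are fewer than $e^{Ns(r)}$. Every other eigenstate below $E$ obeys $\|[H,\mathcal C]|n\rangle\|\le2gN\Gamma$ and $\|\mathcal C|n\rangle\|\ge1-\Gamma$.

To count all levels, choose $r'\in(r_1,r)$. Apply Lemma 2 with $H_i=H_f=H$, $m=r'$ and small $\nu$. The resulting $\Psi_0$ has range below $E$, with $\|\Psi_0\|_2\to1$ and $\|\Psi_0\|^2\le e^{-N[s(r')-\nu]}$. There are thus at least $\frac12e^{N[s(r')-\nu]}$ levels below $E$. Choosing $\nu<s(r')-s(r)$ makes the exceptional fraction exponentially small. ∎

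### E. Power-law couplings

For $\alpha<d$, $\operatorname{tr}W^2/N\le\max_{kl}W_{kl}=O(N^{\alpha/d-1})$. View $NW$ as a step kernel on the unit torus. Its rows converge uniformly in $L^1$ to the normalized kernel $|u|^{-\alpha}$. By the Schur test, the operators converge in norm. Thus $\kappa_W$ tends to the supremum of the nonconstant Fourier coefficients of that kernel. This supremum is below $1$, because the kernel is a positive probability density and its coefficients tend to zero.

On the ring, for $0<\alpha<1$, the $n$th coefficient is

$$
(1-\alpha)\int_0^1u^{-\alpha}\cos(\pi nu)\,du=\alpha(1-\alpha)(\pi n)^{\alpha-1}\int_0^{\pi n}u^{-\alpha-1}\sin u\,du .
$$

The last integral is an alternating sum with decreasing terms, so $n=1$ gives the largest coefficient. This coefficient increases with $\alpha$, since the weight moves toward $u=0$. Expanding the cosine gives

$$
\lim_{N\to\infty}\kappa_W=\sum_{n\ge0}\frac{(-\pi^2)^n}{(2n)!}\,\frac{1-\alpha}{2n+1-\alpha}.
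$$

At $\alpha=0.62$, the first five terms bound this alternating series above by $0.496<1/2$.
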